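# A Sharp Criticality Threshold for Hopf Bifurcations in a One-Dimensional PDE-ODE Model of Compartments Coupled by Bulk Diffusion

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider two identical ODE compartments that communicate through an interval in which one species diffuses and decays at rate $k$. For this model, Paquin-Lefebvre, Nagata and Ward derived formal amplitude equations near Hopf points. Their numerical evaluations gave supercritical bifurcations for Sel'kov kinetics and subcritical ones for Lorenz kinetics. We analyze the sign of the cubic coefficient rigorously and show that both conclusions can be reversed. Our main result concerns Lorenz kinetics with the classical value $b=8/3$. The in-phase Hopf bifurcation is subcritical for every diffusivity, length, coupling strength and permeability **if and only if $k\ge 4/7$**. For each smaller $k$, there are parameters at which the steady state first loses stability to stable small-amplitude oscillations. The anti-phase mode has no such threshold, since it can be supercritical for every $k>0$.

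## 1 Introduction

We study the onset of oscillations in two spatially segregated compartments coupled by bulk diffusion. Such models describe communication between membranes or cells, and diffusion alone can make them oscillate (cf. [1], [2], [3]). Following [4], the bulk variable $C$ and the compartment variables $u,v\in\mathbb R^n$ satisfy

$$
\begin{aligned}
&C_t=DC_{xx}-kC,\qquad 0<x<2L,\\
&-DC_x(0,t)=\kappa\,(u_1-C(0,t)),\qquad DC_x(2L,t)=\kappa\,(v_1-C(2L,t)),\\
&\dot u=\mathcal F(u)+\beta\,(C(0,t)-u_1)e_1,\qquad \dot v=\mathcal F(v)+\beta\,(C(2L,t)-v_1)e_1 .
\end{aligned}\tag{1.1}
$$

Here $\mathcal F$ is smooth and $D,k,L,\beta,\kappa>0$. We also allow the well-mixed case $D=\infty$, in which $C$ is uniform and $\dot C=\kappa(u_1+v_1)/(2L)-(k+\kappa/L)C$.

The closest earlier work is [4], which extended the weakly nonlinear analysis of [2] to arbitrary kinetics. There the cubic coefficients were evaluated numerically with $L=k=1$. For Lorenz kinetics with $D=1,10,\infty$, every computed bifurcation was subcritical. More recently, Pelz and Scheel [5] and Pelz [6] proved Hopf theorems and criticality criteria for scalar equations with dynamic boundary conditions. Those results do not cover vector kinetics.

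For an isolated Lorenz system, subcriticality at all parameter values is classical (cf. [7], [8]). It can be reversed by nonlinear feedback [9]. Supercritical onset has been seen numerically under a different, combined direct and environmental coupling [10], and Lorenz equations with memory are studied in [11]. We know of no earlier theorem that decides criticality for the Lorenz version of (1.1).

In §2 we express the cubic coefficient through the frequency response of the bulk. This step combines standard center manifold theory with the harmonic balance method (cf. [12]). In §3 we show that quiescent Sel'kov compartments can bifurcate subcritically. In §4 we prove that each mode of the Lorenz model has at most one Hopf point, and we establish the threshold $k=4/7$ (Theorem 4.2). The main estimate, which is uniform in all remaining parameters, is given in Appendix A. Open problems are discussed in §5.

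## 2 Weakly nonlinear theory for 1-D coupled PDE-ODE systems

### 2.1 Bulk response and linear stability analysis

Suppose that $u_1=\pm v_1$ is proportional to $e^{\lambda t}$, with $\operatorname{Re}\lambda>-k$. Solving for $C$ turns the exchange term into $-K_\pm(\lambda)u_1$, where

$$
K_\pm=\frac{\beta G_\pm}{G_\pm+\kappa},\qquad G_+=D\Omega\tanh\Omega L,\qquad G_-=D\Omega\coth\Omega L,\qquad \Omega=\sqrt{\frac{k+\lambda}{D}} .
$$

For $D=\infty$ we have $K_+=\beta(k+\lambda)/(k+\lambda+\kappa/L)$ and $K_-=\beta$. These are locally uniform limits of the finite-$D$ expressions.

The in-phase $(+)$ and anti-phase $(-)$ eigenvalues of a symmetric steady state $u_e$ are the zeros of $\det[\lambda+K_\pm e_1e_1^T-\mathcal F'(u_e)]$.

The function $1/(G_\pm+\kappa)$ is the value at $(0,0)$ of the Green's function of $\lambda+k-D\partial_x^2$ on $(0,L)$. The boundary conditions are Robin at $0$, and Neumann or Dirichlet at $L$. Its eigenfunction expansion gives

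$$
K_\pm(\lambda)=\beta-\sum_j\frac{c_j^\pm}{\lambda+\tau_j^\pm},\qquad c_j^\pm\ge0,\qquad \tau_j^\pm>k. \tag{2.1}
$$

Given $\sigma>0$, we put

$$
\sigma_0=\sigma+K_+(0),\qquad m_\pm(\lambda)=\frac{\lambda+\sigma+K_\pm(\lambda)}{\sigma_0}.
$$

Then $m_-(0)\ge m_+(0)=1$, and both functions have the form

$$
f(\lambda)=f_0+f_1\lambda+\sum_j\frac{w_j\lambda}{\lambda+\tau_j},\qquad f_0,f_1>0,\quad w_j\ge0,\quad \sum_j\frac{w_j}{1+\tau_j}<\infty. \tag{2.2}
$$

Such an $f$ is a complete Bernstein function, and we use two standard properties [13, Theorems 7.3 and 6.10].

- **(P1)** $1/f(\lambda)=\int d\chi(\tau)/(\lambda+\tau)$ for a positive measure $\chi$ on $(0,\infty)$ of mass $1/f_1$.
- **(P2)** $|f(i\omega)|$ is nondecreasing for $\omega>0$. This follows from the exponential representation of $f$.

### 2.2 Harmonic balance and amplitude equations

**Lemma 2.1.** *Let $\mathcal F$ depend on a parameter $r$. Suppose that a simple pair $\lambda(r),\overline{\lambda(r)}$ of one mode crosses the imaginary axis transversally at $\pm i\omega$ when $r=r_0$, and that there are no other imaginary eigenvalues. For the in-phase mode, this need only hold in the invariant even subspace.*

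*Then the center manifold equation is $\dot{\mathcal A}=\lambda(r)\mathcal A+g|\mathcal A|^2\mathcal A+\cdots$. Periodic orbits of amplitude $\varepsilon$ and frequency $\omega_\varepsilon$ exist at $r=r_\varepsilon$, where*

$$
i\omega_\varepsilon=\lambda(r_\varepsilon)+g\varepsilon^2+o(\varepsilon^2). \tag{2.3}
$$

*Their odd harmonics see the bulk through the function $K_\pm$ of that mode, and their even harmonics through $K_+$. Suppose the first harmonic satisfies $\Delta(i\omega_\varepsilon;r_\varepsilon)=\varepsilon^2\mathcal N+o(\varepsilon^2)$, where $\Delta$ is analytic with the simple zero $\lambda(r)$. Then*

$$
g=\mathcal N/\Delta'(i\omega).
$$

*Proof.* Give $L^2(0,2L)\times\mathbb R^{2n}$ the weight $\beta/\kappa$ on its first factor. The bulk and exchange terms are then minus the self-adjoint operator of the closed form

$$
\frac\beta\kappa\int_0^{2L}(DC_x^2+kC^2)\,dx+\beta(C(0)-u_1)^2+\beta(C(2L)-v_1)^2 .
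$$

This operator has compact resolvent, and the kinetics define a smooth map of the space into itself. The center manifold and Hopf theorems for semilinear parabolic equations [14, Chapter 6] therefore apply and give (2.3).

By uniqueness of the branch, reflection about $x=L$ fixes an in-phase orbit and shifts an anti-phase orbit by half a period. This gives the parity of the harmonics. Expanding $\Delta$ about $\lambda(r_\varepsilon)$ and using (2.3) gives $g$. ∎

If $\operatorname{Re}g>0$, the bifurcation is *subcritical* and the orbits are unstable. If $\operatorname{Re}g<0$, it is *supercritical*. In that case the orbits are orbitally asymptotically stable, provided all other eigenvalues have negative real part.

## 3 Diffusive coupling of two identical Sel'kov oscillators

We take $\mathcal F=\big(u_2(A+u_1^2)-u_1,\ \epsilon[M-u_2(A+u_1^2)]\big)^T$. An isolated compartment is quiescent when $\epsilon>(M^2-A)/(M^2+A)^2$. The notation in this section is local.

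**Proposition 3.1.** *For every $k>0$ there are quiescent Sel'kov kinetics, $\kappa=\beta$, $L$ and a finite $D$ for which an in-phase Hopf bifurcation in $\epsilon$ is subcritical.*

*Proof.* Take $\sigma=1$ and $M=\sigma_0$. Write $u_1=1+\xi$ and $u_2=(1+\zeta)M/(A+1)$, and put $\alpha=2/(A+1)$ and $\varrho=\epsilon(A+1)$. In-phase periodic solutions satisfy

$$
m_+(\partial_t)\xi=\phi,\qquad \dot\zeta=-\varrho\phi,\qquad \phi=(1+\zeta)(1+\alpha\xi+\tfrac12\alpha\xi^2)-1 .
$$

Thus $\Delta=m_+(\lambda)(1+\varrho/\lambda)-\alpha$.

Fix $\omega>0$ and let $h=m_+(i\omega)$ and $\theta=\operatorname{Im}h/\operatorname{Re}h$. The choice $\alpha=|h|^2/\operatorname{Re}h$, $\varrho=\omega\theta$ makes $i\omega$ a root, and it is admissible if $\alpha<2$. There is no other imaginary pair, since $\operatorname{Re}(1/m_+(i\omega))=1/\alpha$ has at most one positive solution by (P1). Zero is not an eigenvalue.

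Harmonic balance with $\xi_1=1$ gives $\xi_0=0$ and

$$
\zeta_1=i\theta h,\quad \zeta_0=-\alpha(1+2\operatorname{Re}\zeta_1),\quad \xi_2=\frac{\alpha(\frac12+\zeta_1)}{\Delta(2i\omega)},\quad \zeta_2=\tfrac i2\theta\, m_+(2i\omega)\xi_2,
$$

$$
\mathcal N=\alpha\big[\xi_2(1+\bar\zeta_1)+\zeta_2+\zeta_0+\zeta_1+\tfrac12\bar\zeta_1\big].
$$

Set $\kappa=\beta$ and $L=\beta/\ell$. As $D\to\infty$ and then $\beta\to\infty$, we have $m_+\to1+\ell\lambda/(k(k+\ell+\lambda))$. For this limit and small $\ell$, we find $\alpha=1+O(\ell)$ and, up to $O(\ell^2)$,

$$
\theta=\frac{\ell\omega}{k^2+\omega^2},\qquad \Delta(2i\omega)=\frac{3ik\ell\omega}{2(k^2+\omega^2)(k+2i\omega)},\qquad \Delta'(i\omega)=\frac{2k\ell}{(k^2+\omega^2)(k+i\omega)} .
$$

Hence $\mathcal N=\xi_2+O(1)$, and as $\ell\to0$,

$$
\operatorname{Re}g\sim\frac{(k^2+\omega^2)^2}{2k\ell^2}>0,\qquad \operatorname{Re}\frac{d\lambda}{d\varrho}\sim-\frac{k^2+\omega^2}{2k\ell}\ne0 .
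$$

Fix a small $\ell$. These signs persist for large finite $\beta$ and $D$. Quiescence holds because $M\to\infty$, while $A$ and $\epsilon$ have positive limits. ∎

## 4 Diffusive coupling of two identical Lorenz oscillators

We now take $\mathcal F=\big(\sigma(u_2-u_1),\ ru_1-u_2-u_1u_3,\ u_1u_2-bu_3\big)^T$, with bifurcation parameter $r$, and we write $B=b+1$.

### 4.1 Linear stability analysis

Two non-trivial symmetric steady states exist when $s:=b(r\sigma/\sigma_0-1)>0$. They are mirror images, so we consider only one. Put

$$
u_1=\sqrt s\,(1+\xi),\qquad u_2=\frac{\sigma_0}{\sigma}\sqrt s\,(1+\eta),\qquad r-u_3=\frac{\sigma_0}\sigma(1+\zeta).
$$

The equations become

$$
\dot\eta+\eta-\xi-\zeta=\xi\zeta,\qquad \dot\zeta+b\zeta+s(\xi+\eta)=-s\xi\eta, \tag{4.1}
$$

together with $\eta=m_\pm(\lambda)\xi$ for each harmonic $e^{\lambda t}$. The eigenvalues are the zeros of

$$
\Delta_\pm(\lambda)=m_\pm(\lambda)Q(\lambda)-(\lambda+b-s),\qquad Q(\lambda)=(\lambda+1)(\lambda+b)+s .
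$$

**Lemma 4.1.** *If $\sigma_0\le B$, the steady state is linearly stable for all $s>0$. If $\sigma_0>B$, each mode has exactly one Hopf point $r_\pm$. At that point a simple pair crosses transversally from left to right, and the mode is stable for $r<r_\pm$.*

*Proof.* For $0<s\le b^2/2$ we have

$$
|Q(i\omega)|^2-|i\omega+b-s|^2=4bs+\omega^2(\omega^2+b^2-2s)>0 .
$$

The maximum principle gives $|\lambda+b-s|<|Q|$ in $\operatorname{Re}\lambda\ge0$, where also $|m_\pm|\ge1$. So both modes are stable for small $s$. Zero is never a root, and roots in this half-plane are locally bounded in $s$. Stability can therefore change only at a Hopf point.

Let $\psi=1/(1+m_\pm)$. The equation $\Delta_\pm=0$ becomes $s+\Gamma(\lambda)=0$, where

$$
\Gamma(\lambda)=(\lambda+b)\big(\lambda+1-(\lambda+2)\psi(\lambda)\big).
$$

By (P1), $\psi=\int d\chi/(\lambda+\tau)$ with mass $\sigma_0$. Put $\tau_0=B/\psi(0)\ge2B$. Using $B=\int(\tau_0/\tau)\,d\chi$, we obtain

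$$
-\frac{\omega^2+\tau_0^2}{\omega^3}\operatorname{Im}\Gamma(i\omega)=\int\left[\frac{\tau-\tau_0}{\tau}\,\frac{\omega^2+\tau_0^2}{\omega^2+\tau^2}-\frac{\big((\tau_0-b-2)\tau+2b\big)(1+\tau_0^2/\omega^2)}{\omega^2+\tau^2}\right]d\chi .
$$

The integrand has positive $\omega$-derivative, and the integral increases from $-\infty$ to $\sigma_0-B$. So $\operatorname{Im}\Gamma(i\omega)$ has exactly one positive zero if $\sigma_0>B$, and none otherwise.

At that zero $\operatorname{Re}\Gamma'(i\omega)<0$, which gives simplicity and $\operatorname{Re}(d\lambda/ds)>0$. Finally, the real number $\Gamma(i\omega)$ is the quotient of $(b+i\omega)(1+i\omega-1/m_\pm)$ by $1+1/m_\pm$. These have imaginary parts of opposite signs, so $s=-\Gamma(i\omega)>0$. ∎

### 4.2 Weakly nonlinear theory near Hopf stability boundaries

At the Hopf point of either mode, define real numbers $\rho>0$, $a$, $x_1,y_1,x_2,y_2$ by

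$$
\begin{aligned}
M_1&:=\rho m_\pm(i\omega)=a+i\omega,\qquad \rho m_\pm'(i\omega)=1-\frac{2i}{\omega}(x_1-i\omega y_1),\\
M_2&:=\rho m_+(2i\omega)=a+2i\omega+3(x_2-i\omega y_2).
\end{aligned}\tag{4.2}
$$

We also put

$$
J=a-\rho\ge0,\quad \Lambda=a+B,\quad \alpha=\frac s{\omega^2},\quad \mu=1-\alpha,\quad \mu_1=\mu-\frac b{\omega^2},\quad \delta=\frac J{\omega^2},\quad b'=b(1-\delta).
$$

**First order.** We choose the eigenvector $(\xi_1,\eta_1,\zeta_1)=(\rho,M_1,\gamma)$, where $\gamma=J-\omega^2+i\omega(a+1)$. The Hopf condition reads $(b+i\omega)\gamma=-s(\rho+M_1)$, that is,

$$
\mu\omega^2=b(a+1)+J,\qquad \alpha\rho=\mu a+1+b'. \tag{4.3}
$$

Equivalently, $(a+\lambda)Q-\rho(\lambda+b-s)=(\lambda^2+\omega^2)(\lambda+\Lambda)$. Together with (4.2), this gives

$$
E_1:=\frac{\rho\Delta_\pm'(i\omega)}{2i\omega}=E_R+i\omega E_I,\qquad E_R=\Lambda+\mu_1x_1-By_1,\qquad E_I=1-\mu_1y_1-\frac{Bx_1}{\omega^2},
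$$

$$
E_2:=-\frac{\rho\Delta_+(2i\omega)}{3\omega^2}=\Lambda+2i\omega+(x_2-i\omega y_2)\Big(3+\mu_1-\frac{2iB}\omega\Big).
$$

**Second order.** By (4.1), the $j$-th harmonic satisfies $\Delta(\lambda)\xi_j=(\lambda+b)(\xi\zeta)_j-s(\xi\eta)_j$ with $\lambda=ij\omega_\varepsilon$. The harmonics $j=0$ and $j=2$ give

$$
\xi_0=\eta_0=-\rho\,(a+b'/\alpha),\qquad \zeta_0=2\rho(\omega^2-J),
$$

$$
\xi_2=\rho w,\qquad \eta_2=M_2w,\qquad \zeta_2=((1+2i\omega)M_2-\rho)w-\rho\gamma .
$$

Here $w=\rho n/(3E_2)$, where $n=(sM_1-(b+2i\omega)\gamma)/\omega^2=n_0+i\omega n_1$ and

$$
n_0=(3-\mu)a+2+b',\qquad n_1=3-2\mu-\delta .
$$

**Third order.** The first harmonic gives

$$
\mathcal N=2\rho(\omega^2-J)(b+i\omega)+s(\rho+M_1)\Big(\rho-\frac{2\xi_0}\rho\Big)+w\Big[(b+i\omega)\big(\bar\gamma+(1+2i\omega)M_2-\rho\big)-s(\bar M_1+M_2)\Big].
$$

By the Hopf condition, the square bracket equals

$$
\rho\Delta_+(2i\omega)+M_2(2\mu\omega^2-i\omega)+2b\bar\gamma+i\omega\rho=\omega^2\big[(2\mu-3)E_2-Y\big].
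$$

In this identity $Y=p+i\omega q$, with

$$
\begin{aligned}
p&=2\mu B-2+2b'+2\mu\mu_1x_2+(3-4\mu B)y_2,\\
q&=2\mu-\delta-2\mu\mu_1y_2+(3-4\mu B)x_2/\omega^2 .
\end{aligned}
$$

Collecting terms with (4.3), we obtain $\mathcal N/\omega^2=R+i\omega I-\rho nY/(3E_2)$, where

$$
\begin{aligned}
R&=2\alpha a^2+2b'a+\rho(4b'-1-\mu a)+\tfrac23\mu\rho n_0,\\
I&=2\alpha a+2b'+\rho(\mu-\delta)+\tfrac23\mu\rho n_1 .
\end{aligned}
$$

Lemma 2.1 now yields $\operatorname{Re}g=\rho\omega^2\Phi/(2|E_1|^2)$, with

$$
\boxed{\ \Phi=IE_R-RE_I-\frac\rho3T,\qquad T=\frac1\omega\operatorname{Im}\frac{n\bar E_1Y}{E_2}.\ } \tag{4.4}
$$

**Theorem 4.2 (Sharp criticality threshold).** *Let $b=8/3$ and $\sigma>0$.*

*(i) Suppose $k\ge4/7$. For all $\beta,\kappa,L>0$ and $0<D\le\infty$, the in-phase Hopf bifurcation is subcritical whenever it exists.*

*(ii) Suppose $0<k<4/7$. There are $\kappa=\beta$, $L$ and a finite $D$ such that $r_+<r_-$ and the in-phase bifurcation is supercritical. For $r$ slightly above $r_+$, the full system (1.1) then has orbitally asymptotically stable small-amplitude oscillations.*

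*(iii) For every $k>0$, there are $\kappa=\beta$, $L$ and a finite $D$ such that the anti-phase bifurcation is supercritical.*

*Proof.* Part (i) is the inequality $\Phi>0$, which is proved in Appendix A.

For (ii) and (iii), fix $H>1$ close to $1$ and put $\tau=Hk$. Take $D=\infty$, $\kappa=\beta$ and $L=\beta/(\tau-k)$, so that

$$
K_+=\beta-\frac{\beta(\tau-k)}{\lambda+\tau},\qquad K_-=\beta .
$$

Let $\beta\to\infty$ with $\omega^2=\varpi\beta$. Then $a/\rho\to H$ for both modes. The ratio $\omega^2/\rho=\omega\operatorname{Im}m_\pm(i\omega)$ tends to $H(\varpi+\tau-k)$ for the in-phase mode, and to $H\varpi$ for the anti-phase mode.

Eliminating $s$ from (4.3) gives

$$
\omega^2=b(a+1)+J+\frac{(a+1)(b\Lambda+J)}{\rho-B}.
$$

In the limit this reads $\omega^2/\rho=h:=(1+H)(BH-1)$. By the intermediate value theorem and Lemma 4.1, the two Hopf points satisfy

$$
\varpi\to\varpi_-=h/H,\qquad \varpi\to\varpi_+=\varpi_--(\tau-k)>0 .
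$$

For both modes, $\mu\to1/(1+H)$ and $\delta\to(H-1)/h>0$. Since $s=\alpha\omega^2$, we have $r_+<r_-$ for large $\beta$.

The quantities $x_1,x_2$ stay bounded, while

$$
(y_1,y_2)\to\Big(\tau\delta,\ \frac{\tau\delta}2\Big)\quad\text{(in-phase)},\qquad (y_1,y_2)\to\Big(0,\ -\frac{\tau-k}{6\varpi_-}\Big)\quad\text{(anti-phase)}.
$$

Since $a\asymp\omega^2\to\infty$, we have $T=n_0q+O(1)$. With the limiting values of all quantities on the right, (4.4) gives

$$
\frac{\Phi}{a^2}\to\frac\mu H\Big[-\delta+\big(2\alpha H+\mu-\tfrac23\mu^2\big)y_1+\tfrac23\mu(3-\mu)y_2\Big].
$$

This limit is negative for the anti-phase mode. For the in-phase mode it equals

$$
\frac{\mu\delta}H\Big(\frac{Hk}{\tau_c(H)}-1\Big),\qquad \tau_c(H)=\frac{(1+H)^2}{2H^3+2H^2+2H+1}.
$$

As $\tau_c(1)=4/7$, this is negative when $k<4/7$ and $H$ is close enough to $1$.

Now fix a large $\beta$. The Hopf points and $\Phi$ depend continuously on $m_\pm$, so the strict inequalities persist for large finite $D$. The stability assertion follows from $r_+<r_-$ and Lemmas 2.1 and 4.1. ∎

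## 5 Discussion

Theorem 4.2(i) proves the in-phase subcriticality observed in [4] at $k=1$, and extends it to all remaining parameters and all $k\ge4/7$. Part (ii) shows that no smaller bound is possible, already for the values $\sigma=10$ and $\kappa=\beta$ used there. A passive linear bulk can therefore produce stable small oscillations that an isolated Lorenz system does not have at onset. Our examples require strong coupling and a long interval.

Part (i) uses only the representation (2.1) with $\tau_j^+\ge4/7$. It therefore also applies to the fully synchronous mode of a ring of equally spaced compartments, and to any other bulk with such a response.

Two questions remain open. Parts (ii) and (iii) hold for every $b>0$, but we have proved part (i) only for $b=8/3$. Also, the anti-phase bifurcation in part (iii) occurs after the in-phase one. We have not determined whether an anti-phase bifurcation can be both the first instability and supercritical when $k\ge4/7$.

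## Appendix A: Positivity of $\Phi$ for the in-phase mode

Throughout, $b=8/3$, $B=11/3$, $k_*=4/7$ and $z=1-2\mu$. We assume $\tau_j:=\tau_j^+\ge k_*$.

### A.1 Parameter bounds

The first relation in (4.3) gives $0\le\delta<\mu<1$ and $b\delta\le\mu J/(a+1)$. The second can be written as

$$
z\rho=B+\mu J-b\delta,\qquad za=\alpha J+1+b' .
$$

It follows that

$$
\begin{gathered}
0<\mu<\tfrac12,\qquad a\ge\rho\ge B/z,\qquad BJ\le\mu\omega^2\le Ba,\\
\delta\le\tfrac3{11}\mu,\qquad b'>2.3,\qquad \tfrac{11}{14}\mu\le\frac{\mu a}{a+1}\le\mu_1<\mu .
\end{gathered}\tag{A.1}
$$

Insert the identity

$$
\frac1{\lambda+\tau}=\frac{\tau-\lambda}{\tau^2+\omega^2}+\frac{\lambda^2+\omega^2}{(\lambda+\tau)(\tau^2+\omega^2)}
$$

into (2.1). This gives

$$
\rho m_+(\lambda)=a+\lambda-\Big(1+\frac{\lambda^2}{\omega^2}\Big)\sum_j\frac{\nu_j\tau_j}{\lambda+\tau_j},\qquad \nu_j\ge0 .
$$

Taking $\lambda=0$ and $\lambda\to\infty$ shows that $\sum\nu_j=J$ and $\sum\nu_j\tau_j=\omega^2(1-\rho/\sigma_0)<\omega^2$. For $\ell=1,2$, the definitions (4.2) become

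$$
x_\ell=\sum_j\frac{\nu_j\tau_j^2}{\tau_j^2+\ell^2\omega^2},\qquad y_\ell=\sum_j\frac{\ell\,\nu_j\tau_j}{\tau_j^2+\ell^2\omega^2}.
$$

Termwise comparison and the Cauchy–Schwarz inequality give

$$
x_2\le x_1\le J,\quad x_2\le\frac\omega4,\quad \frac{y_1}2\le y_2\le\frac12,\quad y_1^2\le\delta x_1,\quad y_1\ge k_*\Big(\delta-\frac{x_1}{\omega^2}\Big). \tag{A.2}
$$

The last inequality is the only place where the decay threshold is assumed.

### A.2 Factorization of the characteristic function

Dividing out the Hopf pair, we find

$$
\mathcal E(\lambda):=\frac{\rho\Delta_+(\lambda)}{\lambda^2+\omega^2}=2\alpha\rho+\frac\rho{\sigma_0}\lambda+\sum_j\frac{\nu_jQ(-\tau_j)}{\omega^2}\,\frac{\lambda}{\lambda+\tau_j}.
$$

We have $Q(-\tau)\ge s-25/36>0$, because $s>\omega^2/2>b(a+1)$. Thus $\mathcal E$ has the form (2.2).

Since $E_1=\mathcal E(i\omega)$ and $E_2=\mathcal E(2i\omega)$, both lie in the open first quadrant. By (P2), $|E_1|\le|E_2|$.

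From (4.3), $2\alpha\rho=\Lambda-(1-\mu_1)J$, so $E_R-2\alpha\rho\le J$. From $y_1^2\le\delta x_1$ and $\mu_1\omega^2=ba+J$,

$$
E_R\ge\Lambda_-:=\Lambda-P,\qquad P=\frac{B^2J}{4(ba+J)}\le\min\Big(\frac B4,\ \frac{121J}{96a}\Big). \tag{A.3}
$$

In particular $P\le\alpha J$. We deduce that

$$
\Lambda_-\ge2\alpha\rho,\qquad 2\le n_0/\Lambda_-\le3-\mu. \tag{A.4}
$$

The upper bound uses $\Lambda_-\ge a+11/4$. The lower bound uses $\alpha a\ge1+b'$, which gives $n_0-2\Lambda\ge3+2b'-22/3>0$.

### A.3 Bounds on $Y$

Define

$$
q_1=2\mu-\delta-k_*\mu\mu_1\delta,\qquad q_2=2\mu-\delta-2\mu\mu_1y_2,\qquad q_*=\min(q_1,q_2),
$$

and put $q_x=3\alpha^2x_1/\omega^2$ and $v=\mu(a+2)$. We claim that

$$
q\ge0,\qquad 0\le6q_*\le p,\qquad q\le q_*+q_x,\qquad |Y|\le \widehat Y:=\tfrac94\big(\tfrac{17}5+v\big). \tag{A.5}
$$

*First inequality.* By (A.1) and (A.2), $q\ge2\mu-\delta-\mu^2-\frac{13}3\delta\ge\mu/22$. The same bounds give $q_1,q_2\ge0$.

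*Second inequality.* We have

$$
p-6q_2\ge\tfrac{10}3-\tfrac{14}3\mu+y_2\big(3-\tfrac{44}3\mu+12\mu\mu_1\big).
$$

The right side is affine in $y_2\in[0,\frac12]$. At $y_2=0$ it is at least $1$. At $y_2=\frac12$ it is at least $\frac{29}6-12\mu+\frac{33}7\mu^2\ge\frac1{84}$.

*Third inequality.* By (A.2), $q_2\le q_1+k_*\mu\mu_1x_1/\omega^2$. The claim then follows from $(3-4\mu B)_++k_*\mu^2\le3\alpha^2$.

*Fourth inequality.* We have $p\le\frac{29}6+\frac{13}3\mu+\frac14\mu\omega$ and $\omega q\le2\mu\omega+\frac34$. Add these and use $\mu\omega\le\sqrt{B\mu a}\le\mu a+B/4$.

### A.4 Reduction to a concave function

Let $\theta=E_I/E_R>0$ and $Z=Y/E_2$. By (P1), $1/\mathcal E=\int d\chi/(\lambda+\tau)$. From (A.5),

$$
q\tau-2p\le q_*(\tau-12)+q_x\tau\le q_1\frac{(\tau-6)^2}\tau+q_x\tau .
$$

The last expression is nonnegative, so we may replace the second harmonic by the first:

$$
\frac{\operatorname{Im}Z}\omega=\int\frac{q\tau-2p}{\tau^2+4\omega^2}\,d\chi\le\int\frac{q_1(\tau-12+36/\tau)+q_x\tau}{\tau^2+\omega^2}\,d\chi .
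$$

After multiplication by $|E_1|^2$, the integrals of $\tau$, $1$ and $1/\tau$ against $d\chi/(\tau^2+\omega^2)$ are, respectively,

$$
E_R,\qquad E_I,\qquad \frac{E_R(E_R-2\alpha\rho)/\omega^2+E_I^2}{2\alpha\rho}\le\frac{E_R(\delta+\theta)}{2\alpha\rho}.
$$

Put $\theta_1=(1-k_*\mu_1\delta)/\Lambda_-$. By (A.2) and (A.3),

$$
\theta\Lambda_-\le E_I\le1-k_*\mu_1\delta-3x_1/\omega^2 .
$$

Hence $\theta\le\theta_1$ and $q_x\le\alpha^2\Lambda_-(\theta_1-\theta)$. Combining these estimates,

$$
\frac{|E_1|^2}{E_R}\,\frac{\operatorname{Im}Z}\omega\le U(\theta):=q_1\Big(1-12\theta+\frac{18(\delta+\theta)}{\alpha\rho}\Big)+\alpha^2\Lambda_-(\theta_1-\theta).
$$

At the actual value of $\theta$ we have $U(\theta)\ge0$, since $U$ bounds a nonnegative integral.

To estimate $T$, write $n=(n_0/E_R)E_1+i\omega(n_1-\theta n_0)$. There are two cases.

- If $n_1\ge\theta n_0$, then $|\bar E_1Z|\le|Y|$ gives $T\le n_0U+(n_1-\theta n_0)\widehat Y$.
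- If $n_1<\theta n_0$, then $\operatorname{Im}(n\bar E_1)<0$ and $0<\operatorname{Re}(n\bar E_1)\le n_0|E_1|^2/E_R$. Also $\operatorname{Re}Z\ge0$, since $Y$ and $E_2$ lie in the first quadrant. Thus $T\le n_0U$.

In both cases, (4.4) and (A.3) give

$$
\frac\Phi{E_R}\ge F(\theta):=I-\theta R-\frac\rho{3\Lambda_-}\Big[n_0U(\theta)+(n_1-\theta n_0)_+\widehat Y\Big].
$$

With all other quantities fixed, $F$ is concave on $[0,\theta_1]$. It therefore suffices to check the two endpoints.

### A.5 The endpoint $\theta=0$

By (A.4), $q_1\le2\mu-\delta$ and $n_1\le4\alpha$,

$$
F(0)\ge I-\rho\big(1-\tfrac\mu3\big)(1+\mu^2-\delta)-\frac{36\mu\delta}\alpha-\tfrac23\widehat Y .
$$

The first two terms equal

$$
2\alpha J+2b'+\rho\big(1+\tfrac43\mu-\tfrac73\mu^2+\tfrac13\mu^3-\mu\delta\big)\ge a+4.6 .
$$

Since $\delta\le\mu J/(ba)$ and $J/a\le1-\mu/\alpha$, we have $36\mu\delta/\alpha\le27/16$. Finally, $a\ge2\mu a+3.3$ and $a\ge11/3$ give

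$$
F(0)\ge1.1+\tfrac12\mu a-3\mu>0 .
$$

### A.6 The endpoint $\theta=\theta_1$

We first bound the term containing $\widehat Y$. We have

$$
\Lambda n_1-n_0=\tfrac{19}3-(\mu+\delta)a-\tfrac{22}3\mu-\delta,\qquad k_*\mu_1n_0\le a+1 .
$$

Hence $\Lambda_-(n_1-\theta_1n_0)\le\frac{19}3-v$. Since $(\frac{19}3-v)_+\widehat Y<54$, (A.4) gives

$$
\tfrac\rho3(n_1-\theta_1n_0)_+\widehat Y\le9/\alpha .
$$

Expanding the remaining terms yields

$$
\Lambda_-F(\theta_1)\ge S_1+S_2+S_3-PI-9/\alpha,
$$

where

$$
\begin{aligned}
S_1&=\Lambda I-R-\tfrac13\rho n_0(2\mu-\delta)+\mu\delta a\rho,\\
S_2&=k_*\mu_1\delta\Big(R+\tfrac13\mu\rho n_0-\frac{4\rho n_0q_1}{\Lambda_-}\Big)-\mu\delta a\rho,\\
S_3&=\frac{4n_0q_1}{\Lambda_-}\Big(\rho-\frac{3(\delta\Lambda+1)}{2\alpha}\Big).
\end{aligned}
$$

**The term $S_1$.** Substituting the definitions gives the identity

$$
S_1=\tfrac{22}3(\alpha J+b')-\tfrac19\rho\,(21+23\mu+44\mu^2)+\tfrac19\delta\rho\,(77+10\mu-8\delta).
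$$

**The term $S_2$.** This is where the constant $4/7$ is needed. We have

$$
R+\tfrac13\mu\rho n_0\ge(2-\mu^2)a\rho+(6b'-1)\rho,\qquad \frac{4n_0q_1}{\Lambda_-}\le8\mu(3-\mu)\le10 .
$$

Since $2-\mu^2>7/4$, the parenthesis in $S_2$ exceeds $\frac74(a+1)\rho$. As $\frac74k_*=1$ and $\mu_1(a+1)\ge\mu a$, we obtain $S_2\ge0$.

**The term $S_3$.** From $\delta\le\mu J/(b(a+1))$ and $\Lambda/(a+1)\le\min(2\alpha,\frac{11}7)$,

$$
\delta\Lambda\le\tfrac34\alpha\mu J,\qquad \delta\Lambda\le\tfrac23\mu a .
$$

The second bound and (4.3) show that the parenthesis in $S_3$ is positive. Using (A.4) and $2\mu-\frac87\delta\le q_1\le2\mu$, we get

$$
S_3\ge16\mu\rho-\tfrac{64}7\delta\rho-18\mu^2J-24\mu/\alpha .
$$

**The term $PI$.** Since $2b'\le\frac{16}{11}(1+b')\le\frac{16}{11}za$, we have $I/a\le\frac{38-21\mu}{11}-\frac43\mu^2$. By (A.3),

$$
PI\le(4.36-2.4\mu-1.6\mu^2)J .
$$

**Conclusion.** Put $f=11\mu-\frac73$. Adding the bounds for $S_1$, $S_2$ and $S_3$ gives

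$$
\Lambda_-F(\theta_1)\ge\tfrac{22}3(\alpha J+b')+f\rho-\tfrac35\delta\rho-18\mu^2J-PI-\frac{24\mu+9}\alpha .
$$

Substitute $\rho=(B+\mu J-b\delta)/z$ in $f\rho$, and $b'=b-b\delta$. The terms containing $\delta$ are then

$$
-\frac{B\,b\delta}z\Big(\frac{15}{11}-\mu\Big)-\tfrac35\delta\rho\ge-\Big(\frac{15}{11}+\frac9{40}\Big)\mu J\ge-1.6\,\mu J .
$$

Consequently,

$$
\Lambda_-F(\theta_1)\ge\frac{18-142\mu+421\mu^2}{9z\alpha}+\frac Jz\big(2.97-14.82\mu+7.68\mu^2+32.8\mu^3\big).
$$

The quadratic is positive because its discriminant is negative. The cubic is convex on $[0,\frac12]$. At $\mu=0.32$ its value exceeds $0.088$ and its slope lies in $(0,0.18)$, so its tangent line there is positive on $[0,\frac12]$.

Thus $F(\theta_1)>0$. By concavity $\Phi>0$, which proves Theorem 4.2(i). ∎
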